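\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EM}{E(\mathcal{M},\tau)}
\newcommand{\SM}{S(\mathcal{M},\tau)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finite-dimensional faces and $k$-extreme points]{Finite-dimensional faces and $k$-extreme points in symmetric spaces of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L52, 46E30, 46B20, 47B10}

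\begin{abstract}
Let $\M$ be any von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be any symmetric Banach function space on $[0,\tau(\one))$. For each $x$ in the unit sphere of $\EM$ we compute the dimension of the smallest face of the unit ball containing $x$, and we describe this face when its dimension is finite. The answer depends only on the position of $\mu(x)$ in the unit ball of $E$ and on the dimensions of certain spectral corners of $\M$. It determines the $k$-extreme points for every $k$. The characterization of Czerwi\'nska and Kami\'nska assumes that $\M$ is non-atomic, $\tau$ is $\sigma$-finite and $E$ is strongly symmetric. We show that the last two assumptions are superfluous and find the exact correction caused by atoms. As a consequence, if a symmetric sequence space $E$ is $k$-rotund then the ideal $C_E$ is $k^2$-rotund, and $k^2$ is best possible for every $k$. We also compute the dimensions of the faces of orbits.
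\end{abstract}

\maketitle

\section{Preliminaries}

In this paper we determine the $k$-extreme points of the unit ball of $\EM$ with no restriction on the semifinite algebra, the trace or the symmetric norm.

Extreme points were described through singular values by Arazy \cite{A} for the unitary matrix spaces $C_E$, and by Chilin, Krygin and Sukochev \cite{CKS} for non-atomic algebras. The survey \cite{CKsurvey} gives an account of this subject. The closest result to ours is due to Czerwi\'nska and Kami\'nska \cite[Theorem 3.14]{CK}. For non-atomic $\M$, $\sigma$-finite $\tau$ and strongly symmetric $E$, they proved that $x$ is $k$-extreme exactly when $\mu(x)$ is $k$-extreme in $E$ and
\begin{equation}\label{eq:CK}
\mu(\infty,x)=0,\quad\text{or}\quad n(x)\M n(x^*)=0\ \text{ and }\ \abs{x}\geq\mu(\infty,x)s(x).
\end{equation}
In the presence of atoms they obtained sufficiency only, and they recorded an example of Oikhberg showing that their main commutative tool fails for sequences.

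Beyond this setting, several particular cases are understood. The faces of unitarily invariant norms on finite matrices, with their Hermitian blocks, were described by de S\'a \cite{Sa}; see also Lewis \cite{L}. Dauitbek, Huang and Sukochev \cite{DHS} found the extreme points of majorization orbits in finite algebras with atoms, and Huang and Sukochev \cite{HS} treated infinite traces. Extreme points of quasi-normed Marcinkiewicz spaces were recently determined in \cite{FGHS}.

Our main result, Theorem \ref{thm:main}, states that $x$ is $k$-extreme if and only if
\[
\rho(\mu(x))+\sum_I(\dim p_I\M p_I-1)+\dim q_0\M p_0<k .
\]
The number $\rho(\mu(x))$ and the intervals $I$ depend only on $\mu(x)$ and $E$, while $p_I,p_0,q_0$ are spectral projections of $\abs x$ and $\abs{x^*}$. Two ideas in the proof come from earlier work. Perturbing an element where a submajorization is strict goes back to Ryff \cite{Ryff}, and the use of the equality case in Ky Fan's inequality is familiar from \cite{CKS,CK,DHS}. To dispense with strong symmetry we use the uniform majorization of Kalton and Sukochev \cite{KS}.

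Throughout, $\M$ acts on a Hilbert space $H$, $\tau$ is a faithful normal semifinite trace on $\M$, and $\alpha=\tau(\one)$. If $\alpha=\infty$, then $(0,\alpha]$ means $(0,\infty)$. We write $\SM$ for the algebra of $\tau$-measurable operators, $e^a(\cdot)$ for the spectral measure of a self-adjoint $a$, and $s(x)$, $n(x)=s(x)^\perp$ for the support and null projections of $x$. Put
\[
d_x(s)=\tau(e^{\abs x}(s,\infty)),\qquad \mu(t,x)=\inf\{s\geq0: d_x(s)\leq t\},
\]
and $\mu(\infty,x)=\lim_{t\to\infty}\mu(t,x)$. Functions on $[0,\alpha)$ are regarded as operators affiliated with $L_\infty[0,\alpha)$, and are extended by zero when $\alpha<\infty$. Monotonicity is meant in the wide sense. The symbol $\dim$ denotes complex dimension, with values in $\{0,1,\dots,\infty\}$.

A nonzero Banach space $E$ of complex measurable functions on $[0,\alpha)$ is \emph{symmetric} if $g\in E$ and $\mu(f)\leq\mu(g)$ imply $f\in E$ and $\|f\|_E\leq\|g\|_E$. Then $L_1\cap L_\infty\subset E\subset L_1+L_\infty$. The space $\EM=\{x\in\SM:\mu(x)\in E\}$ is a Banach space under the norm $\|x\|=\|\mu(x)\|_E$ \cite{KS}. For $x\in L_1(\M,\tau)+\M$ and $s,t\geq0$ set
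\[
K_x(t)=\int_0^t\mu(x),\qquad L_x(s)=\int_0^\infty(\mu(x)-s)_+=\tau((\abs x-s)_+).
\]
We write $x\prec y$ if $K_x\leq K_y$. The space $E$ is \emph{strongly symmetric} if $\|f\|_E\leq\|g\|_E$ whenever $f,g\in E$ and $f\prec g$. This is not assumed below.

We use the following standard facts \cite{FK,DPS}.
\begin{itemize}
\item[(P1)] $d_x=d_{\mu(x)}$, $\mu(axb)\leq\|a\|_\infty\|b\|_\infty\mu(x)$ and $\mu(x+y)\leq\mu(x)+\|y\|_\infty$. If $\psi$ is continuous and increasing with $\psi(0)=0$, then $\mu(\psi(\abs x))=\psi\circ\mu(x)$.
\item[(P2)] $L_x(s)=\sup_{t}(K_x(t)-st)$, and the supremum is attained at any $t>0$ with $\mu(t,x)\leq s\leq\mu(t-,x)$. Moreover, $x\prec y$ if and only if $L_x\leq L_y$. Both $d_x$ and $L_x$ are additive over operators with orthogonal left supports and orthogonal right supports.
\item[(P3)] Call a projection $e$ of finite trace an \emph{upper projection} for $z$ if it commutes with $\abs z$ and, with $s=\mu(\tau(e),z)$, we have $\abs ze\geq se$ and $\|ze^\perp\|_\infty\leq s$. The zero projection is included. If $e\leq e'$ are upper projections for $z$ with traces $a<b$, then
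\[
\mu(ze^\perp)=\mu(a+\cdot,z),\qquad \mu(z(e'-e))=\mu(a+\cdot,z)\chi_{[0,b-a)}.
\]
\item[(P4)] If $\tau(s(x))<\infty$, then $x=u\abs x$ for a unitary $u\in\M$.
\end{itemize}

Following \cite{KS}, write $x\lhd y$ if there is $\lambda\in\mathbb N$ such that
\[
\int_{\lambda a}^b\mu(x)\leq\int_a^b\mu(y)\qquad\text{whenever }0\leq\lambda a\leq b.
\]

\begin{theorem}[\cite{KS}; see also {\cite[Section 3.4]{LSZ}}]\label{thm:KS}
For $x,y\in\SM$ we have $x+y\lhd\mu(x)+\mu(y)$. If $E$ is symmetric, $g\in E$ and $f\lhd g$, then $f\in E$ and $\|f\|_E\leq\|g\|_E$.
\end{theorem}

It is convenient to write $x\preceq y$ if $x\lhd(1+\eps)y$ for every $\eps>0$. This relation implies $x\prec y$, and every symmetric norm is monotone with respect to it.

Let $X$ be a complex normed space with unit ball $B_X$ and unit sphere $S_X$. A point $x\in S_X$ is \emph{$k$-extreme} if it is not the mean of $k+1$ linearly independent elements of $S_X$. The space is \emph{$k$-rotund} if all points of $S_X$ are $k$-extreme. Put
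\[
D_X(x)=\{y\in X: x\pm\eps y\in B_X\text{ for some }\eps>0\}.
\]
This is a real linear space, and $(x+D_X(x))\cap B_X$ is the smallest face of $B_X$ containing $x$. Let $\delta_X(x)$ be the dimension of the complex span of $D_X(x)$. We omit the subscript when $X=\EM$. The next lemma restates \cite[Proposition 2.2]{CK}.

\begin{lemma}\label{lm:delta}
A point $x\in S_X$ is $k$-extreme if and only if $\delta_X(x)<k$.
\end{lemma}
\begin{proof}
If $x$ is the mean of independent $x_0,\dots,x_k\in S_X$, then the vectors $x_i-x$ belong to $D_X(x)$ and span a space of dimension $k$. Conversely, let $y_1,\dots,y_k\in D_X(x)$ be independent. A norming functional of $x$ vanishes on $D_X(x)$. Hence, for small $\eps>0$, the vectors $x+\eps y_1,\dots,x+\eps y_k$, $x-\eps\sum_i y_i$ lie in $S_X$ and are independent. Their mean is $x$.
\end{proof}

The rest of the paper is arranged as follows. Section 2 introduces the commutative data attached to $\mu(x)$. Section 3 contains the main theorem, its consequences for non-atomic algebras, and an example showing that quasi-norms cannot be allowed. Section 4 deals with unitary matrix spaces and Section 5 with orbits.

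\section{Flat points in symmetric function spaces}

In this section $f=\mu(f)\in S_E$ is fixed and $\omega=\mu(\infty,f)$.

\begin{definition}
A point $t\in(0,\alpha]$ is \emph{flat} for $f$ if, for some $0<\eps\leq t$, the function
\[
h_{t,\eps}=(\chi_{(t-\eps,t)}-\chi_{(t,t+\eps)})\chi_{[0,\alpha)}
\]
belongs to $D_E(f)$. Let $U=U(f)$ be the set of flat points. Let $R=R(f)$ be the space of real functions in $D_E(f)$ that are a.e.\ constant on each connected component of $U$, and put $\rho(f)=\dim_{\mathbb R}R$.

A finite number $t\in[0,\alpha]$ is a \emph{cut} of $f$ if it does not belong to an open subinterval of $(0,\alpha)$ on which $f$ is constant.
\end{definition}

We first show that, for bounded changes on a bounded interval, ordinary submajorization is enough to control an arbitrary symmetric norm.

\begin{lemma}\label{lm:local}
Let $v,w,g\in L_1+L_\infty$ be nonnegative and decreasing, with $g\neq0$. Suppose that $v\preceq g$, $w\prec g$ and $w\leq v+c\chi_{[0,T)}$ for some finite $c,T>0$. Then $w\preceq g$.
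\end{lemma}
\begin{proof}
Fix $0<\eps<1$, and let $\lambda$ be large enough to witness $v\lhd(1+\eps)g$. If $g$ is unbounded, choose $\theta>0$ with $\eps g\geq c$ on $(0,\theta)$. Otherwise put $\theta=1$. Let $\lambda a\leq b$. If $\lambda a\geq T$, or if $g$ is unbounded and $b\leq\theta$, then
\[
\int_{\lambda a}^bw\leq(1+2\eps)\int_a^bg .
\]
In the remaining cases $K_g(a)\leq\eps K_g(b)$, provided that $\lambda$ is large enough, independently of $a$ and $b$. Indeed, if $\lambda a<T$ and $b>\theta$, then $K_g(a)\leq K_g(T/\lambda)$ and $K_g(b)\geq K_g(\theta)$. If $g$ is bounded and $b\leq1$, then $K_g(a)\leq b\|g\|_\infty/\lambda$ and $K_g(b)\geq bK_g(1)$. In these cases, therefore,
\[
\int_{\lambda a}^bw\leq K_g(b)\leq\frac1{1-\eps}\int_a^bg .
\]
As $\eps$ is arbitrary, $w\preceq g$.
\end{proof}

The next lemma is stated for operators, since we need it in both settings.

\begin{lemma}\label{lm:perturb}
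Let $0\leq x\in\SM$ with $\mu(x)=f$. Let $g\in E$ be such that $f\prec g$ and $K_g>K_f$ on a compact interval $[t_1,t_2]\subset(0,\alpha]$. Let $p$ be a projection of finite trace that commutes with $x$ and satisfies
\begin{equation}\label{eq:between}
f(t_2)p\leq xp\leq f(t_1)p .
\end{equation}
Let $y\in p\M p$, and assume either that $y=y^*$ and $\tau(y)=0$, or that $f(t_2)=0$. If $\|y\|_\infty$ is small enough, then $x+y\prec g$. If also $f\preceq g$, then $x+y\preceq g$.
\end{lemma}
\begin{proof}
Put $s_1=f(t_2)$ and $s_2=f(t_1)$. For each $s\in[s_1,s_2]$ there is $t\in[t_1,t_2]$ with $f(t)\leq s\leq f(t-)$. By (P2),
\[
L_f(s)=K_f(t)-st<K_g(t)-st\leq L_g(s).
\]
The function $L_g$ is lower semicontinuous. The function $L_f$ is finite and continuous on $(\omega,\infty)$, and on $[\omega,\infty)$ if $s_1=\omega$. Both are infinite on $[0,\omega)$. By compactness there is $\kappa>0$ such that
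\begin{equation}\label{eq:gap}
L_g(s)\geq L_f(s)+\kappa\qquad\text{for all } s\geq0 \text{ in }[s_1-\kappa,s_2+\kappa].
\end{equation}

Let $\|y\|_\infty\leq\kappa/(1+\tau(p))$ and $z=x+y$. Then $L_z=L_{xp^\perp}+L_{zp}$ and $L_f=L_{xp^\perp}+L_{xp}$. By (P1), $L_{zp}\leq L_{xp}+\kappa$ everywhere. If $s>s_2+\kappa$, then $L_{zp}(s)=0$. If $0\leq s<s_1-\kappa$, then $y$ is self-adjoint with zero trace and $zp\geq sp$, so
\[
L_{zp}(s)=\tau(zp)-s\tau(p)=L_{xp}(s).
\]
Together with \eqref{eq:gap} and $L_f\leq L_g$, this gives $L_z\leq L_g$. Hence $z\prec g$.

For the last assertion we apply Lemma \ref{lm:local} with $v=f$ and $w=\mu(z)$. Since $\mu(z)\leq f+\kappa$, it suffices to check that $\mu(t,z)\leq f(t)$ for large $t$. We have $d_z\leq d_{xp^\perp}+\tau(p)$. If $s_1=\omega$, this gives $d_z(\omega)\leq t_2+\tau(p)$, so $\mu(t,z)\leq\omega\leq f(t)$ for large $t$. If $s_1>\omega$, it gives $d_z(s)\leq d_x(s)$ for $s<s_1$. Hence $\mu(t,z)\leq f(t)$ as soon as $f(t)<s_1$.
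\end{proof}

Let $\mathcal G(f)=\{g\in B_E: g=\mu(g),\ f\preceq g\}$. This set is convex.

\begin{proposition}\label{prop:flat}
A point $t\in(0,\alpha]$ is flat if and only if $K_g(t)>K_f(t)$ for some $g\in\mathcal G(f)$. If $E$ is strongly symmetric, the condition $f\preceq g$ may be replaced here by $f\prec g$.
\end{proposition}
\begin{proof}
Suppose that $K_g(t)>K_f(t)$. Choose $\eps>0$ so that $K_g>K_f$ on $[t_1,t_2]$, where $t_1=t-\eps>0$, and $t_2=t+\eps<\alpha$ if $t<\alpha$, while $t_2=\alpha$ if $t=\alpha$. Apply Lemma \ref{lm:perturb} in $L_\infty[0,\alpha)$ with $x=f$ and $p=\chi_{(t_1,t_2)}$. It gives $h_{t,\eps}\in D_E(f)$ under either set of hypotheses.

Conversely, let $h=h_{t,\eps}\in D_E(f)$, and put $g=\mu(f+\eta h)\in B_E$ with $\eta>0$ small. Then
\[
K_g(s)\geq\int_0^s(f+\eta h)\geq K_f(s),\qquad s>0,
\]
and the second inequality is strict at $s=t$. Also $f\leq g+\eta$. We claim that $f\leq g$ a.e.\ on a half-line. If $f$ is eventually equal to $\omega$, this holds because $g\geq\omega$. Otherwise take $\eta<f(t+\eps)-\omega$. Then, for large $s$, we have $f+\eta h\geq f(s)$ on $[0,s]$, so $g(s-)\geq f(s)$. This proves the claim. Lemma \ref{lm:local}, with $v=g$ and $w=f$, now gives $f\preceq g$.
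\end{proof}

\begin{corollary}\label{cor:flat}
\begin{itemize}
\item[(i)] $U$ is relatively open in $(0,\alpha]$. An open subinterval of $(0,\alpha)$ on which $f$ is constant lies in $U$ or is disjoint from it. The finite endpoints of the components of $U$ are cuts.
\item[(ii)] Let $0\leq x\in\SM$ with $\mu(x)=f$, and let $[t_1,t_2]\subset U$ be compact. Let $p$ be a projection of finite trace that commutes with $x$ and satisfies \eqref{eq:between}. Then $D(x)$ contains all self-adjoint elements of $p\M p$ with zero trace. If $f(t_2)=0$, it contains $p\M p$.
\end{itemize}
\end{corollary}
\begin{proof}
For $g\in\mathcal G(f)$, the function $K_g-K_f$ is continuous and nonnegative. It is concave on any interval where $f$ is constant, so it vanishes on that interval if it vanishes at an interior point. This proves (i). By compactness and the convexity of $\mathcal G(f)$, a single $g\in\mathcal G(f)$ satisfies $K_g>K_f$ on $[t_1,t_2]$. So (ii) follows from Lemma \ref{lm:perturb}.
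\end{proof}

\section{$k$-extreme points in noncommutative spaces}

Fix $x\in S_{\EM}$, and keep the notation of Section 2 for $f=\mu(x)$. Write $x=u\abs x$, where $u$ is a unitary if $\tau(s(x))<\infty$, and is the partial isometry of the polar decomposition otherwise. Note that $uD(\abs x)\subset D(x)$.

For each cut $t$ there is a unique projection $e_t$ of trace $t$ among the projections $e^{\abs x}(s,\infty)$, $e^{\abs x}[s,\infty)$, $0\leq s\leq\infty$. Uniqueness holds because these projections form a chain. For existence, put $e_0=0$, and $e_\alpha=\one$ if $\alpha<\infty$. If $0<t<\alpha$, then either $f>f(t)$ on $(0,t)$, or $f<f(t)$ on $(t,\infty)$. We take $e^{\abs x}(f(t),\infty)$ in the first case and $e^{\abs x}[f(t),\infty)$ in the second.

Each $e_t$ is an upper projection for $x$, and $e_t\leq u^*u$. If $\alpha=\infty$, then $\sup_te_t=e^{\abs x}(\omega,\infty)$. Put $e_t'=ue_tu^*$. For a component $I$ of $U$ with endpoints $a<b$, put
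\[
p_I=e_b-e_a,
\]
where $e_\infty=\one$. Finally, put
\[
p_0=e^{\abs x}[0,\omega),\qquad q_0=e^{\abs{x^*}}[0,\omega).
\]
These two projections vanish when $\omega=0$. Define
\[
N(x)=\sum_I(\dim p_I\M p_I-1)+\dim q_0\M p_0,
\]
where the sum runs over all components of $U$. For a bounded component $I$ let
\[
Y_I=\begin{cases}\{y\in p_I\M p_I: y=y^*,\ \tau(y)=0\},&\alpha\notin I,\\ p_I\M p_I,&\alpha\in I.\end{cases}
\]

We begin with the directions in $D(x)$ that come from these corners.

\begin{lemma}\label{lm:lower}
We have $N(x)\leq\delta(x)$. If $N(x)<\infty$, then:
\begin{itemize}
\item[(i)] $q_0\M p_0\subset D(x)$ and $\mu(xp_0^\perp)=f$;
\item[(ii)] every component $I$ is bounded, $f$ takes finitely many values on $I$, and $uY_I\subset D(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (i) and (ii) assuming only that one of $N(x)$, $\delta(x)$ is finite. The inequality then follows, because the projections $p_I$ and $p_0$ are mutually orthogonal and $p_I\leq u^*u$.

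(i) We may assume that $\omega>0$. For $0\leq s<\omega$ put $W_s=e^{\abs{x^*}}[0,s]\,\M\, e^{\abs x}[0,s]$. Let $y\in W_s$ with $\|y\|_\infty\leq\omega-s$. Then $x+y$ is the orthogonal sum of $xe^{\abs x}(s,\infty)$ and an operator of norm at most $\omega$. Hence $d_{x+y}=d_x$ on $[\omega,\infty)$. Since $d_x=\infty$ on $[0,\omega)$, we get $\mu(x+y)\leq f$. Thus $W_s\subset D(x)$.

The spaces $W_s$ increase with $s$, their union is weakly dense in $q_0\M p_0$, and their dimensions are bounded by $\min\{N(x),\delta(x)\}$. So $W_s=q_0\M p_0$ for some $s<\omega$. Since $xp_0\in q_0\M p_0$, we have $\|xp_0\|_\infty\leq s$. Hence $d_{xp_0^\perp}=d_x$ on $[s,\infty)$. Both functions are infinite at $s$, so they agree everywhere.

(ii) Suppose that $I$ contains cuts $t_1<\dots<t_n$, and put $p=e_{t_n}-e_{t_1}\leq p_I$. Then $\dim p\M p\geq n-1$. By Corollary \ref{cor:flat}(ii), both $\delta(x)$ and $N(x)$ are at least $n-2$. So $I$ contains finitely many cuts, and $f$ takes finitely many values on $I$.

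Suppose that $I$ is unbounded. Then $f(t)=\omega$ for some $t\in I$, so $d_x(\omega)<\infty$. By (i), the projection $e^{\abs x}\{\omega\}$ has infinite trace. It is dominated by $p_I$ and by $u^*u$, and it has subprojections $p$ of finite trace with $\dim p\M p$ arbitrarily large. Corollary \ref{cor:flat}(ii), with $t_1=t_2=t$, shows that $\delta(x)=N(x)=\infty$, a contradiction.

So $I$ is bounded. Choose $t_1\leq t_2$ in the first and the last step of $f$ on $I$, taking $t_2=\alpha$ if $\alpha\in I$. Corollary \ref{cor:flat}(ii) with $p=p_I$ gives $uY_I\subset D(x)$.
\end{proof}

The remaining directions come from functional calculus. Let $\mathcal H$ be the linear space of real functions $h$ on $(0,\alpha)$ such that $f\pm\eps h$ are nonnegative and decreasing for some $\eps>0$. For such $h$ and $\eps$,
\[
\abs{h(t)}\leq\eps^{-1}f(t),\qquad\abs{h(t)-h(t')}\leq\eps^{-1}\abs{f(t)-f(t')}.
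\]
Hence $h=\varphi_h\circ f$, where $\varphi_h$ is $\eps^{-1}$-Lipschitz on the closure of $\{0\}\cup f((0,\alpha))$ and $\varphi_h(0)=0$. Extend $\varphi_h$ continuously to $[0,\infty)$, affinely on bounded complementary intervals and by a constant on an unbounded one. Put
\[
\widehat h=\varphi_h(\abs x).
\]
The map $h\mapsto\widehat h$ is linear. The functions $s\mapsto s\pm\eps\varphi_h(s)$ are increasing, so (P1) gives
\begin{equation}\label{eq:lift}
\mu(\abs x\pm\eps\widehat h)=f\pm\eps h .
\end{equation}
In particular, $u\widehat h\in D(x)$ for $h\in\mathcal H\cap D_E(f)$. If $h$ equals a constant $c$ on a bounded component $I$, then $\widehat hp_I=cp_I$.

Let $R_0$ consist of the functions in $R$ that vanish on the component containing $\alpha$. If there is no such component, put $R_0=R$.

To prove that there are no other directions, we need the equality case of Ky Fan's inequality. Versions of it are known (compare \cite[Lemma 1.4]{CK}), and we prove the one that we use.

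\begin{lemma}\label{lm:kyfan}
Let $z\in L_1(\M,\tau)+\M$. Let $v\in\M$ be a partial isometry, and put $e=v^*v$, $e'=vv^*$. Suppose that $0<t=\tau(e)<\infty$. Then $\re\tau(v^*z)\leq K_z(t)$. If equality holds, then $e$ is an upper projection for $z$ and $ze=e'z=v\abs ze$.
\end{lemma}
\begin{proof}
Let $z=w\abs z$ be the polar decomposition, $s=\mu(t,z)$, $r=(\abs z-s)_+$ and $z_0=w\min(\abs z,s)$. Then $z=wr+z_0$, $\|z_0\|_\infty\leq s$ and $K_z(t)=\tau(r)+st$. We have
\begin{gather*}
0\leq\|vr^{1/2}-wr^{1/2}\|_2^2=\tau(er)+\tau(r)-2\re\tau(v^*wr),\\
\re\tau(v^*z_0)\leq st .
\end{gather*}
Since $\tau(er)\leq\tau(r)$, the inequality follows.

If equality holds, the first line gives $\tau(er)=\tau(r)$ and $vr=wr$. In particular $r=ere$. Also $\re\tau(v^*z_0)=st$, whence
\[
\|z_0e-sv\|_2^2\leq2s^2t-2s\re\tau(v^*z_0)=0 .
\]
In the same way $e'z_0=sv$. Therefore $z=v(r+se)+(\one-e')z_0(\one-e)$, which gives all the assertions.
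\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that all components of $U$ are bounded and that $\|x\pm y\|\leq1$. For a component $I$ put $y_I=u^*yp_I$.
\begin{itemize}
\item[(i)] We have $y_I\in p_I\SM p_I$ and $yp_I=uy_I$. If $\alpha\notin I$, then $y_I$ is self-adjoint.
\item[(ii)] Suppose that $y_I=c_Ip_I$ for every $I$, where $c_I\in\mathbb R$, and that $c_I=0$ if $\alpha\in I$. Then $y-u\widehat h\in q_0\M p_0$ for some $h\in\mathcal H\cap R_0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $z_\pm=x\pm y$ and $g_\pm=\mu(z_\pm)$. By Theorem \ref{thm:KS}, $(g_++g_-)/2\in\mathcal G(f)$. Proposition \ref{prop:flat} therefore gives
\begin{equation}\label{eq:equal}
K_{g_+}(t)+K_{g_-}(t)=2K_f(t)
\end{equation}
for all $t\in(0,\alpha]\setminus U$. Let $t>0$ be any cut at which \eqref{eq:equal} holds, and put $v=ue_t$. Since $\tau(v^*z_+)+\tau(v^*z_-)=2K_f(t)$, equality holds in Lemma \ref{lm:kyfan} for both $z_+$ and $z_-$. Thus
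\begin{equation}\label{eq:upper}
e_t\text{ is an upper projection for }z_\pm,\qquad z_\pm e_t=e_t'z_\pm=u\abs{z_\pm}e_t .
\end{equation}
This is trivially true for $t=0$ as well.

(i) Let $a<b$ be the endpoints of $I$. If $\alpha\notin I$, apply \eqref{eq:upper} at $a$ and $b$. If $\alpha\in I$, apply it at $a$ and recall that $u$ is unitary.

(ii) We first find $h$. If $\alpha\notin I$, then \eqref{eq:upper} gives $\abs{z_\pm}p_I=(\abs x\pm c_I)p_I$. By (P3), $g_\pm=f\pm c_I$ on $I$. If $\alpha\in I$, then $z_\pm e_a^\perp=xe_a^\perp$, and (P3) gives $g_\pm=f$ on $I$. Outside $U$ we have $g_++g_-=2f$ a.e., because absolutely continuous functions that agree on a set have equal derivatives a.e.\ on that set. By right continuity, $g_++g_-=2f$ everywhere. So $h=(g_+-g_-)/2$ satisfies $f\pm h=g_\pm$, and $h\in\mathcal H\cap R_0$. Moreover, \eqref{eq:equal} and \eqref{eq:upper} now hold at every cut.

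Put
\[
w=\abs x+\widehat h,\qquad y_0=y-u\widehat h=z_+-uw,\qquad\omega_\pm=\mu(\infty,z_\pm).
\]
Then $\mu(w)=g_+$ by \eqref{eq:lift}, and $\omega_\pm=\omega\pm\varphi_h(\omega)$.

Let $s>\omega_+$ and $t=d_{g_+}(s)$. Since $g_+$ is constant wherever $f$ is, $t$ is a cut. The projection $e^w(s,\infty)$ has trace $t$ and has the form $e^{\abs x}(s',\infty)$, so it equals $e_t$. The projection $e^{\abs{z_+}}(s,\infty)$ also has trace $t$. It is dominated by $e_t$, since $\|z_+e_t^\perp\|_\infty\leq g_+(t)\leq s$. Hence it equals $e_t$ too. It follows that
\[
(\abs{z_+}-\omega_+)_+=(w-\omega_+)_+ .
\]
For any cut $t$, both $\abs{z_+}$ and $w$ commute with $e_t$ and are at least $\omega_+$ on its range. So $\abs{z_+}e_t=we_t$, and \eqref{eq:upper} yields
\begin{equation}\label{eq:vanish}
y_0e_t=e_t'y_0=0\qquad\text{for every cut }t .
\end{equation}
If $\alpha<\infty$, taking $t=\alpha$ gives $y_0=0$.

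Let $\alpha=\infty$, and put $P=e^{\abs x}(\omega,\infty)$ and $Q=e^{\abs{x^*}}(\omega,\infty)$. By \eqref{eq:vanish}, $y_0P=Qy_0=0$. Either the cuts are unbounded, or $g_\pm$ are constant from the last cut on. In both cases \eqref{eq:upper} gives
\[
\|z_\pm P^\perp\|_\infty\leq\omega_\pm,\qquad\|Q^\perp z_\pm\|_\infty\leq\omega_\pm .
\]
Also $\|wP^\perp\|_\infty\leq\omega_+$. Hence $y_0$ is bounded. If $\omega=0$, then $\omega_\pm=0$ and $y_0=0$.

Finally, let $\omega>0$, $e=e^{\abs x}\{\omega\}$ and $e'=e^{\abs{x^*}}\{\omega\}$. For a unit vector $\xi\in eH$,
\[
z_+\xi+z_-\xi=2\omega u\xi,\qquad\|z_\pm\xi\|\leq\omega_\pm,\qquad\omega_++\omega_-=2\omega .
\]
The strict convexity of $H$ gives $z_+\xi=\omega_+u\xi=uw\xi$. Thus $y_0e=0$. The same argument applied to the adjoints gives $e'y_0=0$. Since $p_0=\one-P-e$ and $q_0=\one-Q-e'$, we conclude that $y_0\in q_0\M p_0$.
\end{proof}

We can now prove the main theorem.

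\begin{theorem}\label{thm:main}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be a symmetric Banach function space on $[0,\tau(\one))$. For every $x\in S_{\EM}$,
\begin{equation}\label{eq:main}
\delta(x)=\rho(\mu(x))+\sum_I(\dim p_I\M p_I-1)+\dim q_0\M p_0,
\end{equation}
where $I$ runs over the components of the set of flat points of $\mu(x)$. Thus $x$ is $k$-extreme if and only if the right-hand side is less than $k$. Moreover, if $N(x)<\infty$, then $R_0\subset\mathcal H$ and
\begin{equation}\label{eq:face}
D(x)=\{u\widehat h:h\in R_0\}\oplus\bigoplus_IuY_I\oplus q_0\M p_0 .
\end{equation}
\end{theorem}
\begin{proof}
If $N(x)=\infty$, both sides of \eqref{eq:main} are infinite by Lemma \ref{lm:lower}. Assume that $N(x)<\infty$. Then all components are bounded.

Apply Proposition \ref{prop:rigid}(ii) to the algebra $L_\infty[0,\alpha)$, the element $f$, and a small multiple of a function in $R_0$. In this algebra $u=\one$, $p_I=\chi_I$, $p_0=0$ and $\widehat h=h$. We obtain $R_0\subset\mathcal H$. By \eqref{eq:lift} and Lemma \ref{lm:lower}, the right-hand side of \eqref{eq:face} is contained in $D(x)$.

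Conversely, let $y\in D(x)$. All the algebras $p_I\M p_I$ are finite-dimensional, so Proposition \ref{prop:rigid}(i) gives $y_I\in p_I\M p_I$. Put $c_I=\tau(y_I)/\tau(p_I)$ if $\alpha\notin I$, and $c_I=0$ otherwise. Then $y_I-c_Ip_I\in Y_I$, and only finitely many of the spaces $Y_I$ are nonzero. Hence
\[
y'=y-\sum_Iu(y_I-c_Ip_I)
\]
belongs to $D(x)$, and $u^*y'p_I=c_Ip_I$ for all $I$. Proposition \ref{prop:rigid}(ii), applied to a small multiple of $y'$, shows that $y$ lies in the sum on the right of \eqref{eq:face}.

We check that this sum is direct, even after taking complex spans. Suppose that
\[
u(\widehat h_1+i\widehat h_2)+\sum_Iuw_I+y_0=0,
\]
where $h_1,h_2\in R_0$, $w_I\in Y_I+iY_I$ and $y_0\in q_0\M p_0$. Multiplying by $u^*$ on the left and $p_I$ on the right gives $w_I=-cp_I$, where $c$ is the value of $h_1+ih_2$ on $I$. Either $\tau(w_I)=0$, or $\alpha\in I$ and $c=0$. In both cases $w_I=0$. Multiplying by $u^*$ and $p_0^\perp$ instead, we now get $\widehat h_jp_0^\perp=0$ for $j=1,2$. Since $\mu(xp_0^\perp)=f$, (P1) gives, for small $\eps>0$,
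\[
f+\eps h_j=\mu((\abs x+\eps\widehat h_j)p_0^\perp)=f .
\]
So $h_1=h_2=0$, and then $y_0=0$.

It remains to count dimensions. If $\alpha\notin I$, then $Y_I+iY_I$ has dimension $\dim p_I\M p_I-1$. This proves \eqref{eq:main} when $\alpha\notin U$. If $\alpha\in I$, the dimension is larger by one. In this case $f$ takes finitely many values on $I$, so $\chi_I\in D_E(f)$ by Corollary \ref{cor:flat}(ii). Hence $R=R_0\oplus\mathbb R\chi_I$, and \eqref{eq:main} holds again. The assertion about $k$-extreme points follows from Lemma \ref{lm:delta}.
\end{proof}

\begin{remark}
Formula \eqref{eq:face} also gives the real dimension of the smallest face containing $x$. It equals $\delta(x)+\dim q_0\M p_0$, increased by $\dim p_I\M p_I$ if a component $I$ contains $\alpha$. Taking $k=1$ in the theorem, we see that $x$ is an extreme point if and only if $\rho(\mu(x))=0$, every $p_I$ is a minimal projection, and $q_0\M p_0=0$.
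\end{remark}

We next extend the characterization of \cite{CK} to arbitrary traces and arbitrary symmetric norms.

\begin{corollary}\label{cor:nonatomic}
Let $E$ be any symmetric Banach function space on $[0,\alpha)$, and let $x\in S_{\EM}$. If $\delta_E(\mu(x))<\infty$, or if $\M$ is non-atomic, then
\begin{equation}\label{eq:nonatomic}
\delta(x)=\delta_E(\mu(x))+\dim q_0\M p_0 .
\end{equation}
In particular, $x$ is $k$-extreme whenever $\mu(x)$ is $k$-extreme and \eqref{eq:CK} holds. The converse is true if $\M$ is non-atomic.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} for $L_\infty[0,\alpha)$, we have $\delta_E(f)=\rho(f)$ if $U=\emptyset$, and $\delta_E(f)=\infty$ otherwise. A nonzero corner $q\M p$ contains a nonzero partial isometry $v$, hence also $v\M v^*v$. So it is infinite-dimensional if $\M$ is non-atomic. Now \eqref{eq:nonatomic} follows from \eqref{eq:main}.

It remains to see that \eqref{eq:CK} is equivalent to $q_0\M p_0=0$. This is clear if $\omega=0$. If $\omega>0$, then $ue^{\abs x}(0,\omega)\in q_0\M p_0$. This element vanishes exactly when $\abs x\geq\omega s(x)$, and in that case $p_0=n(x)$ and $q_0=n(x^*)$.
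\end{proof}

\begin{corollary}
If a symmetric Banach function space $E$ is $k$-rotund, then so is $\EM$. For non-atomic $\M$ the converse holds.
\end{corollary}
\begin{proof}
Suppose that $\alpha=\infty$ and $\chi_{[0,\infty)}\in E$. In any non-atomic algebra, take a projection $p$ with $0<\tau(p)<\infty$. The normalized multiple of $p^\perp$ has $p_0=q_0=p$, so it is not $k$-extreme. Hence either hypothesis forces $\mu(\infty,f)=0$ for all $f\in E$.

Now apply \eqref{eq:nonatomic} to $\M$ and to $L_\infty[0,\alpha)$. For the converse, note that a non-atomic algebra contains an increasing chain of projections $(r_t)_{0\leq t<\alpha}$ with $\tau(r_t)=t$. So every $f=\mu(f)\in E$ is the singular value function of $\int f(t)\,dr_t$.
\end{proof}

The triangle inequality in $E$ cannot be weakened, even for $k=1$ and non-atomic $\M$.

\begin{example}
Let $f_1=\chi_{[0,1)}$ and $f_2=\frac34\chi_{[0,1)}+\frac14\chi_{[1,2)}$. On $E=L_\infty[0,2)$ put
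\[
\|f\|_E=\inf\{s>0:\mu(f)\leq sf_1\text{ or }\mu(f)\leq sf_2\}.
\]
This is a symmetric quasi-norm, equivalent to $\|\cdot\|_\infty$, and $\int\abs f\leq1$ on its unit ball. If $f_2$ is the midpoint of two elements of the ball, both are nonnegative with integral one. So each is equimeasurable with $f_1$ or $f_2$. Neither $\frac14$ nor $\frac34$ is the mean of two distinct numbers from $\{0,\frac14,\frac34,1\}$. Hence $f_2$ is an extreme point.

In $\M=M_2(\mathbb C)\otimes L_\infty[0,1)$ with the trace $\tr\otimes\int$, consider the projections
\[
p_\pm=\frac14\begin{pmatrix}3&\pm\sqrt3\\ \pm\sqrt3&1\end{pmatrix}\otimes\one .
\]
They satisfy $\mu(p_\pm)=f_1$. Thus $x=(p_++p_-)/2$ is not extreme, although $\mu(x)=f_2$.
\end{example}

\section{Unitary matrix spaces}

In this section $E\subset c_0$ is a symmetric Banach sequence space with unit vectors $\mathbf e_n$, and $H$ is infinite-dimensional. The space $C_E$ consists of the compact operators $x$ on $H$ whose sequence $S(x)$ of singular numbers lies in $E$, with the norm $\|S(x)\|_E$.

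Let $a\in S_E$ be nonnegative and decreasing. Say that $n$ and $n+1$ are \emph{linked} if $\mathbf e_n-\mathbf e_{n+1}\in D_E(a)$. This splits $\mathbb N$ into maximal runs of linked integers, which we call the \emph{blocks} of $a$. Denote their sizes by $n_j\in\mathbb N\cup\{\infty\}$.

\begin{theorem}\label{thm:CE}
Let $x\in S_{C_E}$ and $a=S(x)$. Then
\[
\delta_{C_E}(x)=\delta_E(a)+\sum_jn_j(n_j-1),
\]
and
\[
\delta_E(a)\leq\delta_{C_E}(x)\leq(\delta_E(a)+1)^2-1 .
\]
\end{theorem}
\begin{proof}
By \cite[Theorem 3.6.6]{LSZ}, the norm $\|f\|_G=\|(\int_{n-1}^n\mu(f))_{n\geq1}\|_E$ defines a symmetric function space $G$ on $[0,\infty)$; see also \cite[Section 2.2]{CKsurvey}. We have $G(B(H),\tr)=C_E$, and the space associated with $G$ and $\ell_\infty$ is $E$. Both $x$ and $a$ have the singular value function $f=\sum_na_n\chi_{[n-1,n)}$, whose cuts are integers.

An integer $n$ is flat for $f$ if and only if $n$ and $n+1$ are linked. Indeed, if they are linked, then $h_{n,1}\in D_G(f)$. If $n$ is flat, then $(n-1,n+1)\subset U$ by Corollary \ref{cor:flat}(i). Part (ii) of that corollary, applied in $\ell_\infty$ to $p=\mathbf e_n+\mathbf e_{n+1}$ and $[n-\frac12,n+\frac12]$, gives $\mathbf e_n-\mathbf e_{n+1}\in D_E(a)$.

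So the components of $U$ of length at least two correspond to the blocks of size at least two, with length equal to size. The other components have length one. If $I$ has length $n$, the corner of $p_I$ has dimension $n$ in $\ell_\infty$ and $n^2$ in $B(H)$. Since $\omega=0$, Theorem \ref{thm:main} gives
\[
\delta_E(a)=\rho(f)+\sum_j(n_j-1),\qquad\delta_{C_E}(x)=\rho(f)+\sum_j(n_j^2-1).
\]
The formula follows. Also $\sum_j(n_j-1)\leq\delta_E(a)$, whence $\sum_jn_j(n_j-1)\leq\delta_E(a)(\delta_E(a)+1)$.
\end{proof}

Theorem \ref{thm:main} for $\ell_\infty$ also shows that $\delta_E(b)=\delta_E(b^*)$, where $b^*$ is the decreasing rearrangement of $b\in S_E$. The case $k=1$ of the first two assertions below is Arazy's theorem \cite{A}.

\begin{corollary}
If $C_E$ is $k$-rotund, then $E$ is $k$-rotund. If $E$ is $k$-rotund, then $C_E$ is $k^2$-rotund. For every $k\geq2$ there is a $k$-rotund symmetric renorming $E$ of $\ell_2$ such that $C_E$ is not $(k^2-1)$-rotund.
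\end{corollary}
\begin{proof}
Only the last assertion needs a proof. Let $A$ be the orthogonal projection on $\ell_2$ that replaces the first $k$ coordinates by their mean and leaves the others unchanged. Put
\[
\|b\|_E=\|Ab^*\|_2=\Big(\frac1k\Big(\sum_{n\leq k}b_n^*\Big)^2+\sum_{n>k}(b_n^*)^2\Big)^{1/2}.
\]
This is the maximum of $\sum_nb_n^*w_n$ over all nonnegative decreasing $w$ with $Aw=w$ and $\|w\|_2\leq1$. So it is a symmetric norm, and it is equivalent to $\|\cdot\|_2$.

Let $a=a^*\in S_E$ and $\|a\pm y\|_E\leq1$. With $w=Aa$ we have
\[
2=\sum_\pm\re\langle a\pm y,w\rangle\leq\sum_\pm\langle A(a\pm y)^*,w\rangle\leq2 .
\]
Hence $A(a\pm y)^*=Aa$. It follows that $\sum_{i\leq n}\abs{a_i\pm y_i}\leq\sum_{i\leq n}a_i$ for every $n\geq k$. This forces $a_i\pm y_i\geq0$ and $\sum_{i\leq n}y_i=0$ for every $n\geq k$. So $y$ is supported on the first $k$ coordinates and has sum zero. Thus $\delta_E(a)\leq k-1$, and $E$ is $k$-rotund.

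Let $p$ be a projection of rank $k$. Every positive operator in $pB(H)p$ with trace $\sqrt k$ has norm one in $C_E$. Therefore $\delta_{C_E}(k^{-1/2}p)\geq k^2-1$, and $C_E$ is not $(k^2-1)$-rotund.
\end{proof}

\section{Orbits and Marcinkiewicz spaces}

Let $0\neq g=\mu(g)\in L_1[0,\alpha)+L_\infty[0,\alpha)$. The Marcinkiewicz space $M_g$, normed by $\sup_{t>0}K_f(t)/K_g(t)$, is strongly symmetric. The unit ball of $M_g(\M,\tau)$ is the orbit
\[
\Omega(g)=\{x\in\SM:x\prec g\}.
\]
For this space the commutative data in Theorem \ref{thm:main} are explicit.

\begin{theorem}\label{thm:orbit}
Let $x$ belong to the unit sphere of $M_g(\M,\tau)$. Then
\[
U(\mu(x))=\{t\in(0,\alpha]:K_x(t)<K_g(t)\}.
\]
We have $\delta(x)=N(x)+1$ if $\alpha<\infty$ and $\|x\|_1<\|g\|_1$, and $\delta(x)=N(x)$ otherwise.
\end{theorem}
\begin{proof}
The function $g$ lies in the unit ball of $M_g$ and submajorizes all its elements. So the description of $U$ follows from Proposition \ref{prop:flat}.

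We may assume that $N(x)<\infty$, so that all components are bounded. Put $f=\mu(x)$ and let $h\in R_0$. For $t\in(0,\alpha]\setminus U$ and small $\eps>0$,
\[
\int_0^t(f\pm\eps h)\leq K_g(t)=K_f(t).
\]
Hence $\int_0^th=0$ for these $t$. It follows that $h=0$ a.e.\ outside $U$, and on every component not containing $\alpha$. So $R_0=\{0\}$. As in the proof of Theorem \ref{thm:main}, $\rho(f)=1$ if $\alpha\in U$, and $\rho(f)=0$ otherwise.
\end{proof}

For non-atomic $\M$ this shows that every $k$-extreme point of $\Omega(g)$ is extreme, as was proved for functions in \cite[Theorem 4.1]{CK}.

Finally, let $g\in L_1[0,\alpha)$ and
\[
\Omega'(g)=\{x\in\Omega(g):x\geq0,\ \tau(x)=\|g\|_1\}.
\]

\begin{corollary}
For $x\in\Omega'(g)$, the smallest face of $\Omega'(g)$ containing $x$ has real dimension
\[
\sum_I(\dim p_I\M p_I-1),
\]
where $I$ runs over the components of $\{t\in(0,\alpha]:K_x(t)<K_g(t)\}$.
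\end{corollary}
\begin{proof}
On $\Omega(g)$ we have $\re\tau(x)\leq\|x\|_1\leq\|g\|_1$, and $\Omega'(g)$ is the set where $\re\tau(x)=\|g\|_1$. So $\Omega'(g)$ is a face of $\Omega(g)$. Its elements have norm one in $M_g(\M,\tau)$ and satisfy $\mu(\infty,x)=0$. The space $D(x)$ consists of self-adjoint operators, so its real dimension is $\delta(x)$. Now apply Theorem \ref{thm:orbit}.
\end{proof}

For a finite trace, the case of dimension zero is the solution of Luxemburg's problem in \cite{DHS}, for positive $g$.

\end{document}
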